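\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Hom}{Hom}

\title{Generalized hyperk\"ahler manifolds: a twistor approach}
\author{Claude}
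\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Generalized hyperk\"ahler manifolds are the targets of sigma models with $(4,4)$ supersymmetry. We prove a twistor correspondence for them, with no assumption on the relative position of their two quaternionic structures. Their germs correspond bijectively to Morita classes of germs of holomorphic presymplectic groupoids over $\PP^1\times\PP^1$, subject to an open cohomological condition. We give two applications.

The first is the general local solution of the generalized hyperk\"ahler equations in the stable case, where the type of the underlying generalized complex structures changes transversally. In every dimension, a solution is given by a curve and one free holomorphic function of two variables, and it carries a canonical Killing field.

The second is a construction of generalized hyperk\"ahler metrics from quadratic Poisson structures with a definite quadratic Casimir function, such as Sklyanin's elliptic brackets.
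\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A hyperk\"ahler metric solves a nonlinear system of differential equations. The theorem of Hitchin, Karlhede, Lindstr\"om and Ro\v{c}ek \cite{HKLR} replaces this system by holomorphic data: a family of symplectic manifolds over $\PP^1$, whose real sections are the points of the original manifold. Supersymmetry leads to a wider class of geometries. Gates, Hull and Ro\v{c}ek \cite{GHR} found that the target of a sigma model with $(4,4)$ supersymmetry carries a metric, a closed 3-form $H$ and two hypercomplex structures, parallel for the metric connections with torsion $H$ and $-H$. Such manifolds are now called generalized hyperk\"ahler \cite{Bre}. They include certain compact Lie groups \cite{SSTV} and moduli spaces of instantons on Hopf surfaces \cite{MV}.

Two basic problems about this geometry have remained open. One is to find holomorphic data from which it can be reconstructed. The other is to describe its local solutions when the two quaternionic structures are in general position. When they commute, the equations are linear and can be solved by contour integrals \cite{GHR,LIR}. Ivanov \cite{Iva} obtained noncommuting deformations of such solutions in harmonic superspace, and noted the lack of a general description. The twistor theory of Howe and Papadopoulos \cite{HP} takes only one of the two quaternionic structures into account. Bredthauer \cite{Bre} and, for hyperk\"ahler manifolds, Glover and Sawon \cite{GS} constructed a generalized complex structure on $M\times S^2\times S^2$, but to our knowledge no inverse construction has been given. We solve the first problem for all germs, and the second under the transversality condition known as stability.

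The difficulty is easy to describe. A generalized hyperk\"ahler structure is a family of Dirac structures $L_q$ in one Courant algebroid, parametrized by $Q=\PP^1\times\PP^1$. The fibres of a classical twistor space are leaf spaces. Here the foliation of $L_q$ is singular and typically has a dense leaf, so its leaf space is not a manifold.

Our way around this comes from the work of \'Alvarez, Krishna and Ronchi \cite{AKR}, which builds on the solution of the corresponding $(2,2)$ problem in \cite{AGJ}. There, several Dirac structures in one Courant algebroid are integrated separately, and the results are compared by squares of bibundles. A square is then converted into ordinary maps by forming biaction groupoids, first in one direction and then in the other. We apply this idea to the whole family $L_q$. The twistor space is the family of presymplectic groupoids integrating the $L_q$, up to Morita equivalence, and the two directions are the two rulings of $Q$. The main step is a deformation theorem for sections of such an object (Theorem~\ref{thm:complete}). Along a ruling, we merge the local models by gluing them along their bibundles, and we modify a biaction groupoid until Kodaira's theorem applies to it. The sections along the rulings then form an ordinary manifold over the remaining $\PP^1$. Once the space of sections is known, the metric and the torsion are read off from the multiplicative 2-form (Theorem~\ref{thm:main}).

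Morita equivalence allows us to replace $L_q$ by its transverse Poisson structures, and this makes the correspondence effective. In the stable case the only transverse structure that occurs is $z\,\partial_z\wedge\partial_w$. We deduce that stable germs of dimension $4n$ are classified by a curve of bidegree $(n,n)$ in $Q$ and an additive cocycle near it (Theorem~\ref{thm:stable}). The metric is given by an explicit formula, and positive definite solutions occur in infinite-dimensional families for every $n$. For $n=1$, geometries of this kind were studied in \cite{CTV} under the assumption of a triholomorphic Killing field. We find that stability forces such a field to exist in all dimensions.

{\bf Interpretation and outlook.} Presymplectic groupoids up to Morita equivalence \cite{BCWZ,Xu} are 1-shifted symplectic stacks, so our twistor space is a germ of a family of such stacks. The stack attached to a single generalized complex structure was introduced by Bailey and Gualtieri \cite{BG}, and twistor families of shifted symplectic stacks over $\PP^1$ are discussed in \cite{KPS}. Our proofs use only cocycles and finite-dimensional complex manifolds. The results are local and, as in \cite{HKLR}, positivity of the metric is a separate open condition. They concern the target geometry: we do not construct off-shell superspace actions, although Ivanov's Lagrangians suggest that the two questions are related.

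{\bf Structure of the paper.} In \S\ref{sec:dirac} we describe generalized hyperk\"ahler structures as families of Dirac structures and treat the linear theory. In \S\ref{sec:germs} we introduce groupoid germs and prove the deformation theorem for their sections. The twistor correspondence is proved in \S\ref{sec:twistor}. It is applied to stable structures in \S\ref{sec:stable} and to quadratic Poisson structures in \S\ref{sec:quadratic}.

\section{Generalized hyperk\"ahler structures and families of Dirac structures}\label{sec:dirac}

Manifolds, bundles and maps are holomorphic unless they are called real. We put $S=\C^2$, $\PP^1=\PP(S)$ and $Q=\PP^1\times\PP^1$, with points $q=(\zeta,\eta)$. We write $\sigma$ for the antipodal map of $\PP^1$ and for the map $(\zeta,\eta)\mapsto(\sigma\zeta,\sigma\eta)$. A sheaf or a complex of sheaves is \textbf{acyclic} if all its (hyper)cohomology groups vanish.

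\subsection{Dirac structures and quaternionic structures}

Given a closed 3-form $H$ on $X$, we equip $\TT X=TX\oplus T^*X$ with its natural symmetric pairing and the bracket
\[
[v+\xi,v'+\xi']=[v,v']+\mathcal L_v\xi'-\iota_{v'}d\xi+\iota_{v'}\iota_vH .
\]
An \textbf{$H$-Dirac structure} is an involutive Lagrangian subbundle; for $H=0$ we call it a Dirac structure. The \textbf{gauge transformation} $e^B(v+\xi)=v+\xi+\iota_vB$ takes $H$-Dirac structures to $(H-dB)$-Dirac structures. If $L$ is a Dirac structure on $Y$ and $y:X\to Y$ is transverse to the projection $L\to TY$, then
\[
y^!L=\{v+y^*\xi\mid dy(v)+\xi\in L\}
\]
is a Dirac structure on $X$, and the natural map $TX\times_{TY}L\to y^!L$ is an isomorphism.

A \textbf{quaternionic structure} on a complex vector space $T$ is a triple $I=(I_1,I_2,I_3)$ of endomorphisms satisfying the quaternion relations. It amounts to a factorization $T=F\otimes S$. The subspace $T_\zeta=F\otimes\zeta$ is the $(-i)$-eigenspace of $I_u=\sum u_aI_a$, where $u\in S^2$ corresponds to $\zeta\in\PP^1$. The structure is orthogonal for a symmetric form $g$ if and only if every $T_\zeta$ is isotropic. If $T$ is the complexification of a real space, then $I$ is real if and only if $\overline{T_\zeta}=T_{\sigma\zeta}$ for all $\zeta$.

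\begin{definition}\label{def:ghk}
A \textbf{generalized hyperk\"ahler structure} on $X$ consists of a nondegenerate symmetric form $g$, a closed 3-form $H$, and two $g$-orthogonal quaternionic structures $I^\pm$ on $TX$, such that
\begin{equation}\label{eq:L}
L_q(g,I^\pm)=\{v+gv\mid v\in T^+_\zeta\}\oplus\{v-gv\mid v\in T^-_\eta\}
\end{equation}
is an $H$-Dirac structure for every $q=(\zeta,\eta)\in Q$. On a real manifold we require real tensors and form \eqref{eq:L} in the complexified bundle.
\end{definition}

For a Riemannian metric, this says that every pair $(I^+_u,I^-_{u'})$ is generalized K\"ahler. By Gualtieri's theorem \cite{Gua}, it is equivalent to the definition of \cite{GHR}: the structures $I^\pm$ are integrable and parallel for $\nabla^\pm=\nabla^g\pm\frac12g^{-1}H$. In this case $H$ equals $d^c_u\omega_u$ up to sign, where $\omega_u=g(I_u^+\cdot,\cdot)$ and $d^c_u$ is defined by $I^+_u$.

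\begin{lemma}\label{lem:analytic}
A smooth Riemannian generalized hyperk\"ahler structure is real analytic.
\end{lemma}

\begin{proof}
A hypercomplex manifold has a canonical real analytic structure, in which the hypercomplex structure is analytic, since it is locally the space of real lines in its twistor space \cite{Ver}. We use the one defined by $I^+$. As a section of the bundle of $I^+$-invariant symmetric forms, $g$ solves the linear equations $dd^c_u\omega_u=0$, whose coefficients are analytic. Up to a constant, their symbols at a real covector $\xi\neq0$ are
\[
h\longmapsto \xi\wedge I^+_u\xi\wedge h(I^+_u\cdot,\cdot).
\]
This expression is quadratic in $u$, so it vanishes for all $u$ once it vanishes for six suitable values. Suppose that it does. Then $h$ vanishes on $\ker\xi\cap\ker I^+_u\xi$ for every $u$. Each $v\in\ker\xi$ lies in one of these subspaces, so $h(v,v)=0$. Every quaternionic line meets $\ker\xi$ nontrivially, hence $h=0$. Thus six of the equations form a system with injective symbol, and $g$ is analytic by elliptic regularity. It follows that $H$ and $\nabla^-$ are analytic, and so are the $\nabla^-$-parallel tensors $I^-_a$.
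\end{proof}

Accordingly, a \textbf{real germ} will mean a germ at a point of a real analytic generalized hyperk\"ahler structure, of any signature. By complexification, this is the same as a holomorphic germ $(X,0)$ with an antiholomorphic involution that conjugates $g$, $H$ and $I^\pm$.

\subsection{The linear theory}

The family \eqref{eq:L} at one point of $X$ defines a two-term complex $[L\to T\otimes\OO]$ on $Q$, which we place in degrees $-1,0$. We now characterize these complexes. For sheaves supported on a curve, the following conditions and the resolution \eqref{eq:model} are due to Bielawski and Schwachh\"ofer \cite{BS}.

\begin{definition}
Let $N$ be a complex of $\OO_Q$-modules which is locally quasi-isomorphic to a complex of vector bundles in degrees $-1,0$. We call $N$ \textbf{admissible} if $N(-1,-1)$, $N(-2,0)$ and $N(0,-2)$ are acyclic.
\end{definition}

\begin{lemma}\label{lem:model}
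The complex $N$ is admissible if and only if it is isomorphic in the derived category to
\begin{equation}\label{eq:model}
\bigl[\,F_+\otimes\OO(-1,0)\ \oplus\ F_-\otimes\OO(0,-1)\longrightarrow T\otimes\OO\,\bigr],
\end{equation}
where the two components are given by isomorphisms of vector spaces $F_\pm\otimes S\to T$. In this case $\HH^0(N)=T$ and $\HH^k(N)=0$ for $k\neq0$.
\end{lemma}

\begin{proof}
Consider first a complex \eqref{eq:model} with arbitrary linear maps $F_\pm\otimes S\to T$. Its hypercohomology is $T$, and its twist by $\OO(-1,-1)$ is acyclic. After twisting by $\OO(-2,0)$, the terms have cohomology only in degree one, where the differential induces the given map $F_+\otimes S\to T$. The same holds for $\OO(0,-2)$ and $F_-$. So the complex is admissible exactly when both maps are isomorphisms.

The bundles $\OO(-1,0),\OO(0,-1),\OO,\OO(1,1)$ form a full exceptional collection on $Q$, and the first two are mutually orthogonal \cite{Kap}. If $N(-1,-1)$ is acyclic, then $N$ lies in the subcategory generated by the first three. It is therefore the cone of a morphism as in \eqref{eq:model}, with graded vector spaces $F_\pm$ and $T$. There are no higher extensions between these three bundles, so $N\cong\bigoplus_kN_k[-k]$ with each $N_k$ of the form \eqref{eq:model}. If $N$ is admissible, so is each $N_k$. If $N_k\neq0$, the determinant of its differential is a section of an ample line bundle and vanishes somewhere. At such a point the derived fibre of $N$ has cohomology in both degrees $k-1$ and $k$. Hence $k=0$.
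\end{proof}

\begin{lemma}\label{lem:linear}
Let $L\subset(T\oplus T^*)\otimes\OO_Q$ be a Lagrangian subbundle. Suppose that $L$ is acyclic and $[L\to T\otimes\OO]$ is admissible. Then $L_q=e^bL_q(g,I^\pm)$ for a unique 2-form $b$, nondegenerate symmetric form $g$ and pair of $g$-orthogonal quaternionic structures $I^\pm$ on $T$. These depend holomorphically on parameters if $L$ does.
\end{lemma}

\begin{proof}
Put $N=[L\to T\otimes\OO]$. Since $L$ is acyclic, $T\otimes\OO\to N$ is the evaluation map of $\HH^0(N)$. Lemma~\ref{lem:model} therefore identifies $L\to T\otimes\OO$ with \eqref{eq:model}. The inclusion of $L$ is then given by linear maps $F_\pm\otimes S\to T\oplus T^*$, whose images $V_\pm$ project isomorphically to $T$. The subspaces $F_+\otimes\zeta$ and $F_-\otimes\eta$ lie in $L_{(\zeta,\eta)}$. Hence they are isotropic and $V_-=V_+^\perp$.

A symmetric form on $F_\pm\otimes S$ that vanishes on every $F_\pm\otimes\zeta$ is the product of two skew forms. So the common radical $R=V_+\cap V_-$ can be written both as $R_+\otimes S$ and as $R_-\otimes S$, with $R_\pm\subset F_\pm$. Then $R_+\otimes\OO(-1,0)\oplus R_-\otimes\OO(0,-1)$ is a subbundle of $R\otimes\OO$ of full rank, and comparing first Chern classes gives $R=0$. Thus $V_\pm$ is the graph of $b\pm g$, with $b$ skew and $g$ symmetric and nondegenerate. The isomorphisms $T\cong F_\pm\otimes S$ define $I^\pm$. Uniqueness and holomorphic dependence follow from the formulas $F_+=H^0(L(1,0))$ and $F_-=H^0(L(0,1))$, since these twists have no higher cohomology.
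\end{proof}

\section{Groupoid germs and their sections}\label{sec:germs}

In this section there are no differential forms. We study a family of groupoids over $Q$ near one section, and we show that the nearby sections form a manifold when the normal complex is admissible.

\subsection{Germs, charts and the normal complex}

A \textbf{germ over} a manifold $B$ is the germ of a submersion $P\to B$, of constant fibre dimension, along a section $o$. We write $\nu_P$ for the vertical tangent bundle along $o$. Maps of germs commute with the projections and with $o$. Transverse fibre products of germs exist, and both germs and their maps can be glued over open covers of $B$. We regard $B$ itself as a germ with $\nu_B=0$.

\begin{definition}
A \textbf{groupoid germ} $\G$ over $Q$ consists of an open cover $(U_i)$, germs $Y_i$ over $U_i$, germs $G_{ij}$ over $U_{ij}=U_i\cap U_j$, submersions $t:G_{ij}\to Y_i$ and $s:G_{ij}\to Y_j$, and products $G_{ij}\times_{Y_j}G_{jk}\to G_{ik}$, units and inverses which satisfy the groupoid axioms.
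\end{definition}

Thus $G_{ii}\rightrightarrows Y_i$ is a family of local Lie groupoids and $G_{ij}$ is a family of biprincipal bibundles. We put $A_i=\ker ds\subset\nu_{G_{ii}}$ and $\rho=dt:A_i\to\nu_{Y_i}$.

\begin{definition}
Let $P$ be a germ over an open set $B\subset Q$. A \textbf{generalized map} $P\to\G$ consists of an open cover $(W_\alpha)$ of $B$, with $W_\alpha\subset U_{i(\alpha)}$, and maps $y_\alpha:P\to Y_{i(\alpha)}$ over $W_\alpha$ and $\gamma_{\alpha\beta}:P\to G_{i(\alpha)i(\beta)}$ over $W_{\alpha\beta}$, such that
\begin{equation}\label{eq:cocycle}
t\gamma_{\alpha\beta}=y_\alpha,\qquad s\gamma_{\alpha\beta}=y_\beta,\qquad \gamma_{\alpha\beta}\gamma_{\beta\delta}=\gamma_{\alpha\delta}.
\end{equation}
An \textbf{isomorphism} between two generalized maps is an extension of the two cocycles to the disjoint union of their covers. A generalized map is a \textbf{chart} if $dy_\alpha(\nu_P)+\rho(A_{i(\alpha)})=\nu_{Y_{i(\alpha)}}$ for all $\alpha$.
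\end{definition}

We use three standard constructions, see e.g.\ \cite{MM} for their versions without parameters. Let $P$ be a chart over $B$.
\begin{itemize}
\item[(G1)] For any generalized map $P'\to\G$ over $B$, the germs $P\times_{Y_i}G_{ij}\times_{Y_j}P'$ are glued by the two cocycles to a germ $P\times_\G P'$. A map into it is a pair of maps to $P$ and $P'$ together with an isomorphism between the induced generalized maps to $\G$. The projection $P\times_\G P'\to P'$ is a submersion. Its vertical bundle along $o$ is $A_P:=\nu_{P\times_\G B}$, which comes with a map $\rho:A_P\to\nu_P$.
\item[(G2)] For a map $f:P'\to P$, the composite $P'\to\G$ is a chart if and only if $df(\nu_{P'})+\rho(A_P)=\nu_P$. In that case $A_{P'}=\nu_{P'}\times_{\nu_P}A_P$.
\item[(G3)] We may \textbf{adjoin} $P$ to the family $(Y_i)$, taking $P\times_\G Y_i$, $Y_i\times_\G P$ and $P\times_\G P$ as the new spaces of arrows. The result is again a groupoid germ.
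\end{itemize}

The sections $o$ form a cocycle, and the \textbf{normal complex} $N$ of $\G$ describes its first order deformations. To define it, refine $(U_i)$ to a locally finite Stein cover. Let $N^0(W)$ consist of the sections $e_i$ of $\nu_{Y_i}$ over $W\cap U_i$ and $v_{ij}$ of $\nu_{G_{ij}}$ over $W\cap U_{ij}$ that satisfy the linearization of \eqref{eq:cocycle}. Let $N^{-1}(W)=\prod_i\Gamma(W\cap U_i,A_i)$, with differential given by linearized conjugation.

Over $U_k$ the projection $N\to[A_k\to\nu_{Y_k}]$ is onto. Its kernel is exact, because a linear cocycle with $e_k=0$ is freely and uniquely determined by the sections $v_{ik}$ of $\ker ds\cong A_i$ for $i\neq k$. So this projection is a quasi-isomorphism. Consequently, deleting members of the family $(Y_i)$ induces a quasi-isomorphism, as long as the remaining open sets cover. Adjoining the restrictions of a chart $P$ to a Stein cover of $B$, and then deleting the $Y_i$, we obtain an isomorphism in the derived category
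\begin{equation}\label{eq:normal}
N|_B\cong[A_P\to\nu_P].
\end{equation}

\subsection{From bibundles to charts along a ruling}

A priori, charts exist only over small open sets. We now construct one near a whole line $\ell=\{\zeta_0\}\times\PP^1$. Throughout, $W$ is a disc around $\zeta_0$ which we shrink when necessary.

\begin{lemma}\label{lem:product}
Let $D$ be a proper open subset of $\PP^1$ and let $R\to P$ be a submersion of germs over $W\times D$. Then $R\cong P\times(\C^r,0)$ over $P$.
\end{lemma}

\begin{proof}
The base is Stein and has the homotopy type of a graph. By the Oka--Grauert principle, the kernel of $\nu_R\to\nu_P$ is trivial, and a trivialization extends to a map $\nu_R\to\OO^r$. The section $o$ has a Stein neighbourhood in $R$ \cite{Siu}. By Cartan's Theorem B, this map is the derivative of a map $u:R\to\C^r$ which vanishes on $o$. Together with the projection to $P$, it gives the isomorphism.
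\end{proof}

\begin{lemma}\label{lem:chart}
Every groupoid germ has a chart $P$ over $W\times\PP^1$ with $H^1(\ell,A_P|_\ell)=0$.
\end{lemma}

\begin{proof}
Cover $\PP^1$ by finitely many discs $D$ such that some $Y_i$ gives a chart over $W\times D$. Suppose that $P$ is a chart over $W\times U$, where $U$ is a union of some of the discs, and that $P'$ is a chart over $W\times D$. Over the overlap, the bibundle $R=P\times_\G P'$ submerses onto both $P$ and $P'$. By Lemma~\ref{lem:product},
\[
P\times(\C^r,0)\cong R\cong P'\times(\C^{r'},0)\qquad\text{over }W\times(U\cap D).
\]
The left side is defined over all of $W\times U$, and the right side over all of $W\times D$. We glue them along $R$. Their generalized maps to $\G$ are isomorphic on $R$ by (G1), so the result is a chart over $W\times(U\cup D)$. By induction we obtain a chart $P$ over $W\times\PP^1$.

Next consider $R=P\times_\G P$, with projections $t,s:R\to P$. It is a chart through either projection, and the two generalized maps are canonically isomorphic. The groupoid $R\times_\G R$ is the biaction groupoid of the bibundle $R$. We have $R\times_\G B\cong(P\times_\G B)\times_B(P\times_\G B)$, where $B=W\times\PP^1$, and so
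\[
A_R=K_t\oplus K_s,\qquad K_t\cong K_s\cong A_P .
\]
Here $K_t$ and $K_s$ are the kernels of the maps $A_R\to A_P$ induced by $t$ and $s$.

Over a small disc around $\eta=0$, write $R\cong P\times(\C^r,0)$ with $t$ as the first projection. In these coordinates $A_R=A_P\oplus\OO^r$ and $K_t=\OO^r$. Remove the part of $R$ over $\eta=0$ and glue in a new copy of $P\times(\C^r,0)$ by the map $(p,u)\mapsto(p,\eta^{-m}u)$. The map $t$ extends to a submersion on the new germ, which is therefore a chart. Its bundle $A$ is obtained from $A_R$ by allowing sections of $K_t$ to have poles of order $m$ along $\eta=0$. Make the same modification along $\eta=\infty$, using $s$. For the resulting chart, $A|_\ell\cong (A_P|_\ell)(m)^{\oplus2}$. This has no first cohomology when $m$ is large.
\end{proof}

\subsection{Complete families of sections}

We use Kodaira's theorem \cite{Kod} in the following form. If $F$ is a compact submanifold of a complex manifold, with normal bundle $\nu$ and $H^1(F,\nu)=0$, then the deformations of $F$ are parametrized by a germ of a manifold with tangent space $H^0(F,\nu)$, and every family of deformations is induced from this one by a unique map.

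We treat two situations together. Either $F=\PP^1$ and $W\subset\PP^1$ is open, or $F=Q$ and $W$ is a point. In both cases $W\times F$ is open in $Q$. For a germ $Z$ over $W$, we call a chart $Z\times F\to\G$ \textbf{tight} if $A_{Z\times F}$ is acyclic on each fibre $\{w\}\times F$. A \textbf{complete family} is a germ of a manifold $(X,0)$ with a tight chart $X\times Q\to\G$.

\begin{lemma}\label{lem:universal}
Let $Z\times F\to\G$ be tight, and let $Z'\times F\to\G$ be a generalized map, where $Z'$ is a germ over $W$. There is a unique pair consisting of a map $Z'\to Z$ and an isomorphism between the two resulting generalized maps $Z'\times F\to\G$.
\end{lemma}

\begin{proof}
Let $R=(Z\times F)\times_\G(Z'\times F)$. Since $F$ is compact and connected, every map of germs $Z'\times F\to Z\times F$ comes from a map $Z'\to Z$. So by (G1) the pairs in question are the sections of $R\to Z'\times F$.

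Fix $w\in W$ and consider $o(\{w\}\times F)$ in the total space of $R$. Its normal bundle is an extension of the trivial bundle with fibre $T_{o(w)}Z'$ by an acyclic bundle. As $H^1(F,\OO)=0$, it has no first cohomology and its space of sections is $T_{o(w)}Z'$. Each nearby compact submanifold is a section over $\{z'\}\times F$ for one point $z'$. By Kodaira's theorem, sending it to $z'$ identifies the space of deformations with a neighbourhood of $o(w)$ in $Z'$. Hence there is a unique section near $w$. It respects $o$, because the submanifolds $o(\{w'\}\times F)$ are among the deformations. By uniqueness, these local sections glue over $W$.
\end{proof}

\begin{theorem}\label{thm:complete}
A groupoid germ with admissible normal complex has a complete family, which is unique up to a unique isomorphism.
\end{theorem}

\begin{proof}
Uniqueness is Lemma~\ref{lem:universal}. For existence, we take sections in one direction at a time.

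Fix $\ell=\{\zeta_0\}\times\PP^1$ and let $P$ be given by Lemma~\ref{lem:chart}. By \eqref{eq:normal} and Lemma~\ref{lem:model},
\[
N_\ell:=[A_P|_\ell\to\nu_P|_\ell]\cong\bigl[F_-\otimes\OO(-1)\to (T/(F_+\otimes\zeta_0))\otimes\OO\bigr].
\]
So $N_\ell$ has hypercohomology only in degree zero, and $\HH^0(N_\ell)$ generates the cokernel of $A_P|_\ell\to\nu_P|_\ell$. Since $H^1(A_P|_\ell)=0$, the long exact sequence shows that $H^1(\nu_P|_\ell)=0$ and that $H^0(\nu_P|_\ell)\to\HH^0(N_\ell)$ is onto. Choose a subspace $\Theta\subset H^0(\nu_P|_\ell)$ which maps isomorphically.

The normal bundle of $o(\ell)$ in the total space of $P$ is $\nu_P|_\ell\oplus\OO$. By Kodaira's theorem, the sections of $P$ over the lines $\{\zeta\}\times\PP^1$ form a germ over $W$, with vertical tangent space $H^0(\nu_P|_\ell)$ at $\zeta_0$. Let $Z_W$ be a subgerm with vertical tangent space $\Theta$ at $\zeta_0$, and consider
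\[
Z_W\times\PP^1\longrightarrow P\longrightarrow\G .
\]
By (G2) this is a chart along $\ell$, because $\Theta$ generates the cokernel. Its bundle $A$ restricts on $\ell$ to the kernel of the surjection $(\Theta\otimes\OO)\oplus A_P|_\ell\to\nu_P|_\ell$, which is acyclic by the choice of $\Theta$. Both properties persist on nearby lines, so the chart is tight after shrinking $W$.

By Lemma~\ref{lem:universal}, the germs $Z_W$ glue to a germ $Z$ over $\PP^1$ with a tight chart $Z\times\PP^1\to\G$. Push \eqref{eq:normal} forward along the first projection of $Q$. Using \eqref{eq:model}, we find
\[
\nu_Z\cong\operatorname{coker}\bigl(F_+\otimes\OO(-1)\to T\otimes\OO\bigr)\cong F_+\otimes\OO(1).
\]
A second application of Kodaira's theorem shows that the sections of $Z$ form a germ of a manifold $X$ with $T_0X=H^0(\nu_Z)$. The evaluation map $X\times\PP^1\to Z$ is a submersion with vertical bundle $F_+\otimes\OO(-1)$ along $o$. Therefore $X\times Q\to Z\times\PP^1\to\G$ is a chart. By (G2), $A_{X\times Q}$ is an extension of $A_{Z\times\PP^1}$ by $F_+\otimes\OO(-1,0)$. Both are acyclic on $Q$, so $X$ is a complete family.
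\end{proof}

\section{From presymplectic groupoids to generalized hyperk\"ahler manifolds}\label{sec:twistor}

From now on, differential forms, Lie algebroids and Dirac structures on a germ over $Q$ are taken along the fibres. In particular, $d$ does not differentiate in $q$.

\begin{definition}\label{def:twistor}
A \textbf{twistor space} is a groupoid germ $\G$ over $Q$ with closed 2-forms $\Omega$ on the germs $G_{ij}$, such that:
\begin{itemize}
\item[(T1)] $\Omega$ is multiplicative, that is, $m^*\Omega=\mathrm{pr}_1^*\Omega+\mathrm{pr}_2^*\Omega$ for each product map $m$;
\item[(T2)] the map $a\mapsto\rho(a)+(\iota_a\Omega)|_{TY_i}$ embeds the Lie algebroid of $G_{ii}$ as a Lagrangian subbundle $L_i\subset\TT Y_i$;
\item[(T3)] the normal complex is admissible.
\end{itemize}
A \textbf{real structure} consists of an involution $i\mapsto\bar\imath$ of the index set, with $U_{\bar\imath}=\sigma U_i$, and an antiholomorphic involution $\tau$ of $\G$ over $\sigma$ with $\tau^*\Omega=\overline\Omega$.
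\end{definition}

Conditions (T1) and (T2) say that $G_{ii}$ is a family of local presymplectic groupoids, and they imply that $L_i$ is a Dirac structure \cite{BCWZ}. We express Morita equivalence through linking groupoids, a device also used for multiplicative forms in \cite[\S6]{AKR}.

\begin{definition}
Two twistor spaces are \textbf{linked} if there is a twistor space on the disjoint union of their covers which restricts to both. \textbf{Morita equivalence} is the equivalence relation that this generates. For real twistor spaces we require the linking twistor space to be real.
\end{definition}

Every Dirac structure comes from a local presymplectic groupoid as in (T2). The germ of this groupoid along the units is unique, up to a unique isomorphism which induces the identity on the Dirac structure \cite{BCWZ,CMS1,CMS2}. In \cite{CMS1,CMS2} the groupoid, the form and the isomorphism are obtained from a spray by solving ordinary differential equations and integrating. Holomorphic sprays exist locally, and the local results glue by uniqueness. Hence the statement holds for holomorphic families.

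\begin{example}\label{ex:tw}
Let $(X,0)$ be a generalized hyperk\"ahler germ, and choose $b$ with $db=H$. The Dirac structures
\begin{equation}\label{eq:untwisted}
L_q=e^bL_q(g,I^\pm)
\end{equation}
integrate to a groupoid germ $\Tw(X)$ whose only space of objects is $X\times Q$. Its normal complex is $[L\to T_0X\otimes\OO]$, which has the form \eqref{eq:model}. So $\Tw(X)$ is a twistor space, and the identity of $X\times Q$ is a complete family. If $X$ is a real germ and $b$ is real, then $\Tw(X)$ is real, by uniqueness of the integration.
\end{example}

The content of the correspondence is that every twistor space is of this form, and that its Morita class remembers $X$.

\begin{proposition}\label{prop:construct}
Let $\G$ be a twistor space and let $X$ be its complete family. Then $X$ carries a canonical generalized hyperk\"ahler structure, and $\G$ is linked to $\Tw(X)$.
\end{proposition}

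\begin{proof}
Let $(y_\alpha,\gamma_{\alpha\beta})$ be the cocycle of the chart $P=X\times Q$. After shrinking, we may represent $X$ by a ball. By (T1), the closed forms $\gamma_{\alpha\beta}^*\Omega$ are an additive cocycle. Since $H^1(X\times Q,\OO)=0$, there are 2-forms $B_\alpha$ on $X$, depending on $q\in W_\alpha$, with
\begin{equation}\label{eq:split}
\gamma_{\alpha\beta}^*\Omega=B_\alpha-B_\beta .
\end{equation}
The forms $dB_\alpha$ agree on overlaps. They define a closed 3-form on $X$ which depends holomorphically on $q\in Q$, and hence does not depend on $q$. Subtracting a primitive, we may assume that each $B_\alpha$ is closed. The solution of \eqref{eq:split} is then unique up to adding a single closed 2-form on $X$.

Adjoin $P$ to $\G$. Each new space of arrows maps locally to some $G_{ij}$. We equip it with the pullback of $\Omega$, to which we add $-t^*B_\alpha$ if the target lies in $P$, and $s^*B_\beta$ if the source lies in $P$. For instance, on $P\times_{y_\alpha}G_{i(\alpha)i(\beta)}\times_{y_\beta}P$ we take
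\begin{equation}\label{eq:form}
\Omega-t^*B_\alpha+s^*B_\beta .
\end{equation}
Changing $\alpha$ to $\alpha'$ multiplies the arrow on the left by $\gamma_{\alpha'\alpha}$. By (T1) and \eqref{eq:split}, this adds $t^*(B_{\alpha'}-B_\alpha)$ to the first term, so \eqref{eq:form} is unchanged. The same holds for $\beta$. Thus the new forms are globally defined, and they are closed and multiplicative.

Over $W_\alpha$, the Lie algebroid of $P\times_\G P$ is $TX\times_{TY_{i(\alpha)}}L_{i(\alpha)}$. The map in (T2) identifies it with
\begin{equation}\label{eq:induced}
L=e^{-B_\alpha}\,y_\alpha^!L_{i(\alpha)} .
\end{equation}
So \eqref{eq:induced} is a family of Dirac structures on $X$ defined over all of $Q$, and the enlarged groupoid germ is a twistor space. It links $\G$ to the groupoid $P\times_\G P$, which integrates $L$.

The restriction of $L$ to $\{0\}\times Q$ is $A_P$. It is acyclic, and $[A_P\to T_0X\otimes\OO]$ is admissible by \eqref{eq:normal}. By semicontinuity, the same is true over $\{x\}\times Q$ for $x$ near $0$. Lemma~\ref{lem:linear} now gives holomorphic tensors $b,g,I^\pm$ satisfying \eqref{eq:untwisted}. Hence $(g,db,I^\pm)$ is a generalized hyperk\"ahler structure and $P\times_\G P\cong\Tw(X)$.

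Another solution of \eqref{eq:split} changes $b$ by a closed form and leaves $g$ and $I^\pm$ fixed. Isomorphic cocycles give the same structure, as we see by solving \eqref{eq:split} on the union of their covers. By Theorem~\ref{thm:complete}, the structure is therefore canonical.
\end{proof}

\begin{theorem}[Twistor correspondence]\label{thm:main}
The assignment $X\mapsto\Tw(X)$ is a bijection from isomorphism classes of holomorphic generalized hyperk\"ahler germs to Morita classes of twistor spaces. Its inverse sends a twistor space to its complete family. The same constructions give a bijection between real germs and real twistor spaces. In particular, every smooth Riemannian generalized hyperk\"ahler manifold is obtained near each of its points from a real twistor space, which is unique up to Morita equivalence.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:construct} to the identity family of $\Tw(X)$. With $B_\alpha=0$ we recover the given structure on $X$. With $B_\alpha$ an arbitrary closed 2-form on $X$, we see that different choices of $b$ in Example~\ref{ex:tw} give linked twistor spaces. A complete family of a twistor space is also a complete family of any larger one, so linked twistor spaces give isomorphic germs. Finally, each twistor space is linked to $\Tw$ of its complete family. This proves the first two statements.

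Let $\G$ have a real structure $\tau$. Conjugating a complete family $X$ by $\tau$ and $\sigma$ gives a complete family parametrized by the conjugate manifold $\overline X$. Lemma~\ref{lem:universal} provides an antiholomorphic map $X\to X$ and an isomorphism between the two families. By the uniqueness in that lemma, this pair squares to the identity. Since the structure of Proposition~\ref{prop:construct} is canonical, the involution conjugates it, and $X$ is a real germ. The pair also extends $\tau$ to the groupoid germ obtained by adjoining $X\times Q$. It acts by a real affine involution on the space of closed solutions of \eqref{eq:split}, and a fixed point makes the linking twistor space real. The first paragraph now applies with real structures. The last statement follows from Lemma~\ref{lem:analytic}.
\end{proof}

\begin{remark}[Poisson charts]
Given $q_0\in U_i$, choose a subgerm $\Sigma\subset Y_i$ near $q_0$ whose tangent space at $o(q_0)$ is complementary to $\rho(A_i)$. It is a chart. The induced Dirac structure equals $T^*\Sigma$ at $o(q_0)$, so it is Poisson nearby. Adjoining such charts and deleting the old ones, we see that every twistor space is Morita equivalent to one made of families of Poisson manifolds and symplectic bibundles. The manifold $X$ is no longer visible in this presentation. The germ $Z$ in the proof of Theorem~\ref{thm:complete} is the classical twistor space of $I^+$, since the fibres of $X\to Z_\zeta$ are tangent to $T^+_\zeta$.
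\end{remark}

\begin{remark}[Signature]\label{rem:signature}
The bundles $\nu_{Y_i}$ and $\nu_{G_{ij}}$, with the linearized structure maps and the values of $\Omega$ along $o$, form a twistor space themselves. The derivative of a complete family of $\G$ is a complete family of this linearization, and it induces the same subbundle \eqref{eq:induced} over $\{0\}\times Q$. So the metric at the origin, and in particular its signature, depends only on the linearization. It is also clear from \eqref{eq:induced} that products of twistor spaces give product metrics, and that replacing $\Omega$ by $-\Omega$ replaces $g$ by $-g$.
\end{remark}

\section{Stable structures and spectral curves}\label{sec:stable}

A generalized complex structure is called stable if the degree zero part of its pure spinor vanishes transversally \cite{CG}. We impose this on all members of the family $L_q$ and determine the twistor space completely. Curves in $Q$ also occur in the geometry of hyperbolic monopoles. Nash \cite{Nas} and Bielawski and Schwachh\"ofer \cite{BS} obtained families of complex structures on spaces of curves in a threefold over $Q$, and the passage from curves to geometry below is close to theirs. Here we obtain a generalized hyperk\"ahler structure, and we prove that every stable one arises in this way.

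\subsection{Spectral data}

The Lagrangian $L_q$ is the annihilator of a line of forms under the action $(v+\xi)\cdot\varphi=\iota_v\varphi+\xi\wedge\varphi$. Let $\varphi(x,q)$ be a local generator and $\varphi_0$ its component of degree zero, which gauge transformations do not change. Where $\varphi_0\neq0$, the Dirac structure \eqref{eq:untwisted} is the graph of a closed 2-form $\beta_q$, and $\varphi=\varphi_0e^{-\beta}$. The zeros of $\varphi_0$ are the points where $T^+_\zeta\cap T^-_\eta\neq0$.

\begin{definition}
A generalized hyperk\"ahler germ $(X,0)$ of dimension $4n>0$ is \textbf{stable} if $\varphi_0(0,\cdot)$ is not identically zero and $d\varphi_0\neq0$ at each point $(0,q)$ where $\varphi_0$ vanishes. The divisor $C\subset Q$ of $\varphi_0(0,\cdot)$ is its \textbf{spectral curve}.
\end{definition}

Stability is an open condition on the 1-jet of the structure. Since $d$ is taken along $X$, the curve may be singular or nonreduced. The determinant of \eqref{eq:model} is a section of $\OO(2n,2n)$ which agrees with $\varphi_0^2$ up to a unit, so $C$ has bidegree $(n,n)$.

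For a nonzero effective divisor $C\subset Q$, let $\I$ be the restriction of the ideal sheaf $\OO_Q(-C)$ to the topological space $C$. Its sections are holomorphic functions which are defined near an open subset of $C$ and divisible by the equation of $C$.

\begin{definition}
A \textbf{spectral datum} is a pair $(C,c)$ with $c\in H^1(C,\I)$. The image of $c$ in $H^1(C,\I/\I^2)=H^1(\OO_C(-C))$ defines an extension
\begin{equation}\label{eq:E}
0\to\OO_C\to E\to\OO_C(C)\to0 .
\end{equation}
The datum is \textbf{admissible} if $E$ is admissible as a sheaf on $Q$. It is \textbf{real} if $\sigma C=C$ and $\overline{\sigma^*c}=c$.
\end{definition}

We associate a groupoid germ $\G(C,c)$ to a spectral datum. Choose an open cover $(U_i)$ of $Q$, equations $p_i$ of $C$ on $U_i$, and a cocycle $c_{ij}$ representing $c$. Let $Y_i$ be the germ of $U_i\times\C^2$ along the section $(z,w)=(p_i,0)$. Away from $C$, put $G_{ij}=Y_i\times Y_j$. Near $C\cap U_{ij}$, let $G_{ij}$ have fibre coordinates $(\lambda,\mu,z,w)$, with
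\begin{equation}\label{eq:aff}
s=(z,w),\qquad t=(\lambda z,\ w+\mu z-c_{ij}),\qquad o=(p_i/p_j,\ c_{ij}/p_j,\ p_j,\ 0).
\end{equation}
The two descriptions are glued by $(t,s)$, which is invertible where $z\neq0$. By the cocycle condition, the product of the pair groupoid extends over $C$ as $(\lambda',\mu')(\lambda,\mu)=(\lambda'\lambda,\mu+\lambda\mu')$. Put $\omega=z^{-1}dz\wedge dw$. The form
\[
\Omega=t^*\omega-s^*\omega=\frac{d\lambda}{\lambda}\wedge d(w+\mu z)+dz\wedge d\mu
\]
is holomorphic, closed and multiplicative. The map in (T2) sends $\partial_\lambda$ and $\partial_\mu$ to $z\partial_z+dw$ and $z\partial_w-dz$. These span the Dirac structure with pure spinor $z-dz\wedge dw$.

Along $o$, the map $\rho:A_i\to\nu_{Y_i}$ is multiplication by $p_i$ on $\OO^2$. So the normal complex is a bundle of rank two on $C$. By \eqref{eq:aff}, its transition functions are
\[
\dot z_i=(p_i/p_j)\,\dot z_j,\qquad \dot w_i=\dot w_j+c_{ij}\,\dot z_j/p_j .
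\]
This is the bundle $E$, with quotient map $(\dot z_i,\dot w_i)\mapsto\dot z_i/p_i$. Hence $\G(C,c)$ is a twistor space exactly when $(C,c)$ is admissible. Two cocycles representing $c$ extend to a cocycle on the union of their covers, so the Morita class depends only on $(C,c)$. For a real datum, we use covers with a free involution of the index set, conjugate pairs of equations $p_i$, and cocycles made real by averaging. Complex conjugation of the coordinates is then a real structure, and the real Morita class depends only on $(C,c)$.

\subsection{The classification}

The next lemma is a holomorphic version with parameters of the logarithmic normal form for stable structures \cite{CG}.

\begin{lemma}\label{lem:normal}
Let $(X,0)$ be stable and let $q_0\in C$. Near $(0,q_0)$ there are functions $z,w$ and a closed holomorphic 2-form $B$ such that $z=\varphi_0$, $w(0,q)=0$, $dz\wedge dw\neq0$ and
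\begin{equation}\label{eq:beta}
\beta=z^{-1}dz\wedge dw+B .
\end{equation}
If $(z',w')$ is another such pair, then $z'=\lambda z$ and $w'=w+\mu z-c$, where $\lambda,\mu$ are holomorphic and $c\in\I_{q_0}$. The germs $\lambda,\mu,c$ are unique.
\end{lemma}

\begin{proof}
By stability, $z$ is part of a coordinate system on the fibres. We have $\beta=-\varphi_2/z$, so $z\beta=dz\wedge\alpha+\theta$ for holomorphic forms $\alpha,\theta$ not involving $dz$. The double pole of $d\beta=0$ shows that $\theta$ is divisible by $z$. The simple pole then shows that $\alpha$ is closed on $\{z=0\}$. There $\alpha=dw$, by the Poincar\'e lemma with parameters. We extend $w$ off the hypersurface and subtract $w(0,q)$. This gives \eqref{eq:beta}, and hence $\varphi=e^{-B}(z-dz\wedge dw)$. Since $\varphi(0,q_0)\neq0$, we have $dz\wedge dw\neq0$.

For a second pair, $\lambda=z'/z$ is a unit, and comparing residues gives $dw'=dw$ on $\{z=0\}$. This hypersurface submerses onto a neighbourhood of $q_0$, so the restriction of $w-w'$ to it is a function $c$ of $q$ alone. Then $w'-w+c=\mu z$ for a unique $\mu$. Setting $x=0$ gives $c(q)=\mu(0,q)z(0,q)$, so $c\in\I_{q_0}$.
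\end{proof}

Cover $C$ by open sets $U_i$ carrying pairs $(z_i,w_i)$ as in the lemma. The functions $c_{ij}$ defined by
\begin{equation}\label{eq:cij}
z_i=\lambda_{ij}z_j,\qquad w_i=w_j+\mu_{ij}z_j-c_{ij}
\end{equation}
form a cocycle. Its class $c\in H^1(C,\I)$ does not depend on the pairs, because any two systems of pairs can be united. It does not depend on $b$, which only affects $B$. We call $(C,c)$ the \textbf{spectral datum of $X$}.

\begin{theorem}\label{thm:stable}
Taking the spectral datum is a bijection from isomorphism classes of stable holomorphic germs to admissible spectral data, and from isomorphism classes of stable real germs to real admissible spectral data. The inverse sends $(C,c)$ to the complete family of $\G(C,c)$.
\end{theorem}

\begin{proof}
Let $X$ be stable, with datum $(C,c)$. Add to the cover the set $Q\setminus C$, with $(z,w)=(1,0)$, and put $p_i=z_i(0,\cdot)$. Then $y_i=(z_i,w_i)$ is a map of germs $X\times U_i\to Y_i$. Define $\gamma_{ij}=(\lambda_{ij},\mu_{ij},z_j,w_j)$ near $C$ and $\gamma_{ij}=(y_i,y_j)$ elsewhere. By \eqref{eq:aff} and \eqref{eq:cij}, this is a generalized map $X\times Q\to\G(C,c)$. It is a chart, because $y_i$ is a submersion over $C$ and $\rho$ is onto away from $C$.

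Write $\beta=y_i^*\omega+B_i$. Then $\gamma_{ij}^*\Omega=B_j-B_i$, so the forms $-B_i$ solve \eqref{eq:split}. The family \eqref{eq:induced} is the graph of $\beta$ where $z\neq0$, hence it is the given family $L$ everywhere. In particular $A_{X\times Q}$ is acyclic, and $E\cong[A_{X\times Q}\to T_0X\otimes\OO]$ is admissible. So $X$, with its given structure, is the complete family of the twistor space $\G(C,c)$.

Conversely, let $(C,c)$ be admissible, and let $y_\alpha=(z_\alpha,w_\alpha)$ and $\gamma_{\alpha\beta}$ be a complete family of $\G(C,c)$. Over $C$ we have $\rho=0$, so $y_\alpha$ is a submersion there. By \eqref{eq:induced}, the pure spinor of $L$ near $C$ is $e^{B_\alpha}(z_\alpha-dz_\alpha\wedge dw_\alpha)$, and $z_\alpha(0,\cdot)$ is an equation of $C$. Away from $C$ the normal complex is exact, so $\varphi_0\neq0$. Thus the germ is stable with spectral curve $C$, and the pairs $(z_\alpha,w_\alpha)$ are as in Lemma~\ref{lem:normal}. Comparing \eqref{eq:aff} with \eqref{eq:cij}, we see that its datum is $(C,c)$.

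If $X$ is a real germ and $b$ is real, the conjugate of a pair $(z,w)$ at $q$ is such a pair at $\sigma q$. So we can choose a system of pairs which is invariant under conjugation. Then the datum is real, and the complete family constructed in the first paragraph intertwines the real structures. The real statement now follows from Theorem~\ref{thm:main}.
\end{proof}

Geometrically, $c$ defines a principal $\C$-bundle near $C$. A point $x\in X$ gives a nearby curve $C_x=\{z(x,\cdot)=0\}$ together with a section $w(x,\cdot)$ of this bundle over $C_x$. The sheaf $E$ is the normal bundle of the lifted curve, and the metric can be read off from it.

\begin{proposition}\label{prop:metric}
For a stable germ, $T_0X=H^0(C,E)$. The subspace $T^+_\zeta$ is the image of $H^0(E(-1,0))$ under multiplication by a linear form vanishing at $\zeta$, and similarly for $T^-_\eta$. Given $v\in T^+_\zeta$ and $v'\in T^+_{\zeta'}$, let $f\in H^0(Q,\OO(C))$ be a rational function whose polar part is $v\wedge v'\in H^0(\OO_C(C))$. Then
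\begin{equation}\label{eq:metric}
2g(v,v')=f(\zeta,\eta)-f(\zeta',\eta')
\end{equation}
whenever $(\zeta,\eta)$ and $(\zeta',\eta')$ do not lie on $C$. In particular, the extension \eqref{eq:E} determines $g$ and $I^\pm$ at the origin.
\end{proposition}

\begin{proof}
The map $v\mapsto(dz_i(v),dw_i(v))$ identifies $E$ with the cokernel of \eqref{eq:model}, so $T_0X=H^0(E)$. By \eqref{eq:model}, $T^+_\zeta$ is the kernel of the derived restriction of sections to $\{\zeta\}\times\PP^1$, and this kernel is the stated image. By \eqref{eq:beta}, the function $q\mapsto\beta_q(v,v')$ has polar part $v\wedge v'$, so it differs from $f$ by a constant. By \eqref{eq:untwisted}, $\beta_{(\zeta,\eta)}(v,\cdot)=(b+g)(v,\cdot)$ and $\beta_{(\zeta',\eta')}(v',\cdot)=(b+g)(v',\cdot)$. Evaluating these on $v'$ and $v$ respectively and adding gives \eqref{eq:metric}. For $\zeta\neq\zeta'$ the subspaces $T^+_\zeta$ and $T^+_{\zeta'}$ are isotropic and complementary, so \eqref{eq:metric} determines $g$.
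\end{proof}

\begin{corollary}\label{cor:killing}
A generalized hyperk\"ahler manifold whose germs are all stable carries a canonical nowhere vanishing vector field which preserves $g$, $H$ and $I^\pm$.
\end{corollary}

\begin{proof}
We work on a germ. The cokernel of $L\to TX$ on $X\times Q$ is a bundle of rank two on the hypersurface $\{\varphi_0=0\}$, with fibre coordinates $(dz_i,dw_i)$. By \eqref{eq:cij}, it has the global section $(0,1)$. Since $L$ is acyclic on each $\{x\}\times Q$, this section comes from a unique vector field $K$ on $X$. Thus $Kz_i$ and $Kw_i-1$ are divisible by $z_i$, and $K$ has no zeros.

By \eqref{eq:beta}, the form $\iota_K\beta+dz_i/z_i$ is holomorphic. So $\mathcal L_K\beta=d\iota_K\beta$ is holomorphic on $X\times Q$, and hence independent of $q$. The flow of $K$ therefore changes all the $L_q$ by one and the same closed gauge transformation. By the uniqueness in Lemma~\ref{lem:linear}, it preserves $g$, $db$ and $I^\pm$. As $K$ involves no choices, it is globally defined, and it is real on a real manifold.
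\end{proof}

\subsection{Existence of positive definite solutions}

We first explain in what sense the data are free. Choose two hyperplane sections of $Q$ with no common point on $C$, and let $U_1,U_2$ be their affine complements. The intersections of $C$ with $U_1$, $U_2$ and $U_{12}$ have bases of Stein neighbourhoods \cite{Siu}. So this cover computes the cohomology of each $\I^k$. Hence $c$ is represented by a single holomorphic function near $C\cap U_{12}$, which vanishes on $C$ and is subject to no equation. Moreover $H^2(C,\I^k)=0$, so the maps
\begin{equation}\label{eq:onto}
H^1(C,\I)\longrightarrow H^1(C,\I/\I^k)
\end{equation}
are onto. If $C$ is real, they are also onto on real classes, by averaging.

\begin{theorem}\label{thm:exist}
For every $n\geq1$ there is a Riemannian stable germ of dimension $4n$ with smooth spectral curve. The real germs with the same curve and the same extension \eqref{eq:E} are all Riemannian, and their isomorphism classes form an affine space of infinite dimension.
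\end{theorem}

\begin{proof}
We begin with a holomorphic example. Let $C$ be a smooth curve of bidegree $(n,n)$, so that its genus is $(n-1)^2$. Let $\Lambda$ be a general line bundle of degree $n^2$ on $C$, and put $E=\Lambda\oplus\Lambda^{-1}(n,n)$. After twisting by $\OO(-1,-1)$, $\OO(-2,0)$ or $\OO(0,-2)$, each summand is a general line bundle whose degree $n^2-2n$ is one less than the genus. Such a bundle is acyclic, so $E$ is admissible. By Lemma~\ref{lem:model} it is globally generated. Having rank two on a curve, it has a nowhere vanishing section, which presents it as an extension \eqref{eq:E}. By \eqref{eq:onto} and Theorem~\ref{thm:stable}, there is a stable holomorphic germ with spectral curve $C$.

Every complex triple $(g,I^+,I^-)$ in dimension $4n$ is isomorphic to one in which $(g,I^+)$ is the complexification of the standard positive structure on $\R^{4n}$ and $I^-=uI^+u^{-1}$ with $u\in O(4n,\C)$. The set of $u$ for which $\varphi_0$ defines a smooth curve is Zariski open, and we have just seen that it is nonempty. Since $O(4n)$ is Zariski dense in $O(4n,\C)$, there is a real positive definite triple on $T=\R^{4n}\otimes\C$ with smooth curve. We now let $C$ denote this curve.

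Near a point of $C$, and after a constant gauge transformation, $L_q$ is the graph of a skew map $T^*\to T$ whose Pfaffian $p$ is an equation of $C$. Since $p$ vanishes to first order, the corank on $C$ is two. In a suitable holomorphic frame, this map is therefore the direct sum of an invertible one and $p\,e_1\wedge e_2$. It follows that the cokernel $E$ of $L\to T\otimes\OO$ is a bundle of rank two on $C$, and that the polar part of $\beta$ defines an isomorphism $\wedge^2E\cong\OO_C(C)$.

The vectors in $T$ whose image in $E$ has a zero form a proper algebraic subset, being the union over $C$ of subspaces of codimension two. Choose a real vector $v$ outside it. The maps $1\mapsto v$ and $e\mapsto e\wedge v$ present $E$ as a real extension \eqref{eq:E}. Lift its class to a real class $c$. The extension has no nontrivial automorphisms, as $\Hom(\OO_C(C),\OO_C)=0$, so its real structure is the one induced by $c$. The proof of Proposition~\ref{prop:metric} applies to our triple on $T$ as well. Hence the real germ with datum $(C,c)$ has this triple at the origin, and it is Riemannian.

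The same holds for every real lift $c$ of the extension class. These lifts form an affine space over the real part of the kernel of \eqref{eq:onto} for $k=2$. For all $k\geq1$ the line bundle $\I^k/\I^{k+1}=\OO_C(-kC)$ has $H^0=0$ and $H^1\neq0$. So the dimension of $H^1(C,\I/\I^k)$ is unbounded, and the kernel has infinite dimension. Distinct lifts give nonisomorphic germs by Theorem~\ref{thm:stable}.
\end{proof}

\section{Squares of Morita equivalences from quadratic Poisson structures}\label{sec:quadratic}

At a point where $I^+$ and $I^-$ commute, the space $T^+_\zeta\cap T^-_\eta$ has dimension $n$ for every $q$, and there is no spectral curve. Ivanov \cite{Iva} found that a class of deformations of the commuting models is governed by a Poisson structure on the fields. He computed the resulting geometry perturbatively for linear Poisson structures. The following construction should be regarded as a twistor counterpart of his, and Theorem~\ref{thm:main} turns it into an existence proof.

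It also shows that the square shape of the gluing data matters. Cover $Q$ by its four standard affine charts. A twistor space on this cover has four corners, four bibundles along the edges, and an isomorphism over $\C^*\times\C^*$ between the two ways of composing edges. This is the pattern of the $(1,1)$-morphisms of \cite{AGJ,AKR}, with groupoids at the corners. In the example below the edges are trivial, and the metric comes from the isomorphism in the centre.

\begin{theorem}\label{thm:quadratic}
Let $\pi$ be a Poisson structure on $\R^n$ whose coefficients are homogeneous quadratic polynomials, and suppose that $h=\sum y_k^2$ is a Casimir function. Then there is a Riemannian generalized hyperk\"ahler germ of dimension $4n$ with the following property. On its complexification $(X,0)$, every $L_q$ is a gauge transform of the pullback of the graph of $\pi$ along a submersion $(X,0)\to(\C^n,0)$. If $\pi\neq0$, then $I^+$ and $I^-$ do not commute on any neighbourhood of the origin.
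\end{theorem}

\begin{proof}
Let $Y$ be the germ of $\C^n\otimes\OO(1,1)$ along the zero section. Since $\pi$ is invariant under scaling, it defines a Poisson structure on the fibres of $Y$. Let $(G,\Omega)\rightrightarrows Y$ be the germ of the symplectic groupoid integrating it.

Let $f$ be a Casimir function on $Y$ over an open subset of $Q$, vanishing to second order along $o$. Then $s^*f=t^*f$. The Hamiltonian vector field of this function is therefore both left and right invariant, and it vanishes along $o$. Its flow at time one is an automorphism $\Phi_f$ of the germ $G$ which preserves $s$, $t$ and $\Omega$. For arrows $\gamma,\gamma'$ and another such function $f'$, we have
\begin{equation}\label{eq:central}
\Phi_f(\gamma\gamma')=\Phi_f(\gamma)\gamma'=\gamma\,\Phi_f(\gamma'),\qquad \Phi_f\Phi_{f'}=\Phi_{f+f'} .
\end{equation}

Let $(U_i)$ be the standard cover, and let $\kappa_{ijk}$ be an alternating cocycle generating $H^2(Q,\OO(-2,-2))\cong\C$. The quadratic form $h$ defines a map $Y\to\OO(2,2)$, so $f_{ijk}=\kappa_{ijk}h$ is a cocycle of Casimir functions. Put $Y_i=Y|_{U_i}$ and $G_{ij}=G|_{U_{ij}}$, and define
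\[
G_{ij}\times_{Y_j}G_{jk}\longrightarrow G_{ik},\qquad(\gamma,\gamma')\longmapsto\Phi_{f_{ijk}}(\gamma\gamma').
\]
This product is associative by \eqref{eq:central} and the cocycle condition. The units and inverses are those of $G$, because $\kappa$ is alternating. We obtain a groupoid germ $\G$ which satisfies (T1) and (T2).

Since $\pi(0)=0$, we have $\nu_G=\nu_Y\oplus\nu_Y^*$, with the canonical symplectic form, and both $ds$ and $dt$ are the first projection. The linearized product is
\begin{equation}\label{eq:linprod}
(e,a)(e,a')=\bigl(e,\ a+a'+\kappa_{ijk}\Hess(h)\,e\bigr).
\end{equation}
So $N$ has cohomology sheaves $\OO(-1,-1)^n$ and $\OO(1,1)^n$ in degrees $-1$ and $0$. Both become acyclic after twisting by $\OO(-2,0)$ or $\OO(0,-2)$. In the hypercohomology spectral sequence of $N(-1,-1)$, the only nonzero terms are $H^0(\OO)^n$ and $H^2(\OO(-2,-2))^n$. By \eqref{eq:linprod}, the differential between them is $\pm[\kappa]\Hess(h)$, which is invertible. Thus (T3) holds.

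The map $\sigma$ permutes the sets $U_i$, and it lifts to an antilinear involution of $\OO(1,1)$. This gives a real structure on $(Y,\pi)$, and hence on $G$. Choosing $\kappa$ real, we make $\G$ a real twistor space. By Theorem~\ref{thm:main} it defines a real germ $X$, with $T_0X=H^0(\OO(1,1))^n$ of dimension $4n$.

The linearization \eqref{eq:linprod} is the product of $n$ copies of the case $n=1$. In real dimension four, a metric with an orthogonal quaternionic structure is definite. So $g$ is definite, by Remark~\ref{rem:signature}. The map $(e,a)\mapsto(e,-a)$ shows that changing the sign of $\kappa$ has the same effect on the linearization as changing the sign of $\Omega$. Hence $g$ is positive for one of the two signs.

Since $\rho=0$ along $o$, the maps $y_\alpha$ of the complete family are submersions, and \eqref{eq:induced} gives the description of $L_q$. Consequently, the dimension of $T^+_\zeta\cap T^-_\eta$ at $x$ equals the corank of $\pi$ at $y_\alpha(x,q)$. If $I^+$ and $I^-$ commuted near the origin, this dimension would be $n$ throughout $X$, and $\pi$ would vanish.
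\end{proof}

\begin{example}
Take $n=4$ and $h'=\sum a_ky_k^2$, with distinct real numbers $a_k$. The formula
\[
\{f,f'\}\,dy_1\wedge\dots\wedge dy_4=df\wedge df'\wedge dh\wedge dh'
\]
defines Sklyanin's quadratic Poisson structure \cite{Skl}, associated with the elliptic curve $\{h=h'=0\}\subset\PP^3$. It has $h$ as a Casimir function. Theorem~\ref{thm:quadratic} gives a Riemannian generalized hyperk\"ahler structure on a ball in $\R^{16}$, all of whose Dirac structures $L_q$ have this elliptic Poisson structure as their transverse structure at the centre.
\end{example}

\begin{thebibliography}{BCWZ04}

\bibitem[AGJ24]{AGJ} D. \'Alvarez, M. Gualtieri and Y. Jiang, \emph{Symplectic double groupoids and the generalized K\"ahler potential}, arXiv:2407.00831.

\bibitem[AKR26]{AKR} D. \'Alvarez, K. Krishna and S. Ronchi, \emph{Morphisms of double Lie groupoids: a simplicial approach}, arXiv:2609.32553.

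\bibitem[BG23]{BG} M. Bailey and M. Gualtieri, \emph{Integration of generalized complex structures}, J. Math. Phys. 64 (2023).

\bibitem[BS13]{BS} R. Bielawski and L. Schwachh\"ofer, \emph{Pluricomplex geometry and hyperbolic monopoles}, Comm. Math. Phys. 323 (2013).

\bibitem[Bre07]{Bre} A. Bredthauer, \emph{Generalized hyperk\"ahler geometry and supersymmetry}, Nuclear Phys. B 773 (2007).

\bibitem[BCWZ04]{BCWZ} H. Bursztyn, M. Crainic, A. Weinstein and C. Zhu, \emph{Integration of twisted Dirac brackets}, Duke Math. J. 123 (2004).

\bibitem[CMS20]{CMS1} A. Cabrera, I. M\u{a}rcu\c{t} and M. A. Salazar, \emph{On local integration of Lie brackets}, J. Reine Angew. Math. 760 (2020).

\bibitem[CMS22]{CMS2} A. Cabrera, I. M\u{a}rcu\c{t} and M. A. Salazar, \emph{Local formulas for multiplicative forms}, Transform. Groups 27 (2022).

\bibitem[CG18]{CG} G. R. Cavalcanti and M. Gualtieri, \emph{Stable generalized complex structures}, Proc. Lond. Math. Soc. 116 (2018).

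\bibitem[CTV96]{CTV} T. Chave, K. P. Tod and G. Valent, \emph{$(4,0)$ and $(4,4)$ sigma models with a tri-holomorphic Killing vector}, Phys. Lett. B 383 (1996).

\bibitem[GHR84]{GHR} S. J. Gates, C. M. Hull and M. Ro\v{c}ek, \emph{Twisted multiplets and new supersymmetric non-linear $\sigma$-models}, Nuclear Phys. B 248 (1984).

\bibitem[GS15]{GS} R. Glover and J. Sawon, \emph{Generalized twistor spaces for hyperk\"ahler manifolds}, J. Lond. Math. Soc. 91 (2015).

\bibitem[Gua14]{Gua} M. Gualtieri, \emph{Generalized K\"ahler geometry}, Comm. Math. Phys. 331 (2014).

\bibitem[HKLR87]{HKLR} N. J. Hitchin, A. Karlhede, U. Lindstr\"om and M. Ro\v{c}ek, \emph{Hyperk\"ahler metrics and supersymmetry}, Comm. Math. Phys. 108 (1987).

\bibitem[HP96]{HP} P. S. Howe and G. Papadopoulos, \emph{Twistor spaces for hyper-K\"ahler manifolds with torsion}, Phys. Lett. B 379 (1996).

\bibitem[Iva95]{Iva} E. A. Ivanov, \emph{Off-shell $(4,4)$ supersymmetric sigma models with torsion as gauge theories in harmonic superspace}, arXiv:hep-th/9504070; see also arXiv:hep-th/9502073.

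\bibitem[Kap88]{Kap} M. M. Kapranov, \emph{On the derived categories of coherent sheaves on some homogeneous spaces}, Invent. Math. 92 (1988).

\bibitem[KPS21]{KPS} L. Katzarkov, P. Pandit and T. Spaide, \emph{Calabi--Yau structures, spherical functors, and shifted symplectic structures}, Adv. Math. 392 (2021).

\bibitem[Kod62]{Kod} K. Kodaira, \emph{A theorem of completeness of characteristic systems for analytic families of compact submanifolds of complex manifolds}, Ann. of Math. 75 (1962).

\bibitem[LIR94]{LIR} U. Lindstr\"om, I. T. Ivanov and M. Ro\v{c}ek, \emph{New $N=4$ superfields and $\sigma$-models}, Phys. Lett. B 328 (1994).

\bibitem[MM03]{MM} I. Moerdijk and J. Mr\v{c}un, \emph{Introduction to foliations and Lie groupoids}, Cambridge University Press, 2003.

\bibitem[MV10]{MV} R. Moraru and M. Verbitsky, \emph{Stable bundles on hypercomplex surfaces}, Cent. Eur. J. Math. 8 (2010).

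\bibitem[Nas07]{Nas} O. Nash, \emph{A new approach to monopole moduli spaces}, Nonlinearity 20 (2007).

\bibitem[Siu76]{Siu} Y.-T. Siu, \emph{Every Stein subvariety admits a Stein neighborhood}, Invent. Math. 38 (1976).

\bibitem[Skl82]{Skl} E. K. Sklyanin, \emph{Some algebraic structures connected with the Yang--Baxter equation}, Funct. Anal. Appl. 16 (1982).

\bibitem[SSTV88]{SSTV} P. Spindel, A. Sevrin, W. Troost and A. Van Proeyen, \emph{Extended supersymmetric $\sigma$-models on group manifolds. I}, Nuclear Phys. B 308 (1988).

\bibitem[Ver99]{Ver} M. Verbitsky, \emph{Hypercomplex varieties}, Comm. Anal. Geom. 7 (1999).

\bibitem[Xu04]{Xu} P. Xu, \emph{Momentum maps and Morita equivalence}, J. Differential Geom. 67 (2004).

\end{thebibliography}

\end{document}
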